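\documentclass{amsart}
\usepackage[left=2cm, right=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\PSh}{\mathbf{PSh}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Lawvere's fourth problem beyond symmetric sets:\\ When does the Aufhebung double the dimension?}
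\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lawvere's \emph{Aufhebung} of a level $l$ is the least level above $l$ at which every $l$-skeletal object is coskeletal. For simplicial, cubical and symmetric simplicial sets, three separate computations have shown that it roughly doubles the dimension. We prove one exact formula, valid for every Eilenberg--Zilber category satisfying a few exchange axioms, which gives all three answers for $l\geq 3$ and identifies the cause of the doubling. We also prove a finiteness theorem for arbitrary locally finite algebraic theories.

Doubling turns out to be only one of several behaviours. Across the standard categories of cubical sets, the Aufhebung is $l+1$, or $2l$, or finite but superpolynomial, or infinite, according to the diagonals and connections present. In the classifying topos of modules over a finite-dimensional algebra over a finite field, it is always finite exactly when the algebra has finite representation type.
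\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Levels and the Aufhebung}
An essential subtopos of a Grothendieck topos is called a \emph{level} \cite{KL}. Each level determines a skeleton comonad and a coskeleton monad, and Lawvere proposed levels as an intrinsic notion of dimension \cite{Law91}. A level $m\geq l$ is \emph{way above} $l$ when all $l$-skeletal objects are $m$-coskeletal. The least such $m$, when there is one, is the \emph{Aufhebung} of $l$.

Every topos in this paper has the form $\PSh(\C)$, where each object of $\C$ has a \emph{degree} in $\mathbb N$. The objects of degree at most $l$ span a full subcategory, and Kan extension along its inclusion defines the \emph{level labelled by $l$}. We study the numbers
\[
a_l\coloneqq\inf\{m\geq l\mid \text{every $l$-skeletal presheaf is $m$-coskeletal}\}\in\mathbb N\cup\{\infty\}.
\]
For the sites of Section~\ref{sec:formula}, $a_l$ is precisely the Aufhebung (Remark~\ref{rmk:levels}). For those of Section~\ref{sec:theories}, which may have further levels, $a_l<\infty$ says that the Aufhebung exists and lies below a level with a finite label (Remark~\ref{rmk:finitelevels}).

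\subsection{The problem and earlier work}
Roy observed that $a_l=l+1$ for reflexive globular sets. Kennett, Riehl, Roy and Zaks \cite{KRRZ} proved that $a_l=2l-1$ for simplicial sets and that $a_l=2l$ for plain cubical sets, apart from small $l$. The fourth problem on Lawvere's list \cite{Law09} asks for the value in the Boolean algebra classifier $\PSh(\F)$, where $\F$ consists of the non-empty finite sets. Hora, Kamio and Maehara \cite{HKM} solved it: once more $a_l=2l-1$ for $l\geq 3$.

Each of these proofs is tied to its site, and two general questions remain.
\begin{itemize}
\item \emph{Which feature of a category of shapes governs $a_l$?} The authors of \cite{KRRZ} expect their arguments to adapt to similar Reedy categories, and suggest that their results give bounds for other cube categories. They also report the value $2l$, due to Kennett and Roy, for cubes with ``partial diagonals''.
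\item \emph{What happens when Boolean algebras are replaced by another algebraic theory?} Here it is not even clear whether $a_l$ is finite.
\end{itemize}

\subsection{Contribution}
For the first question we introduce \emph{exchange categories}, which are Eilenberg--Zilber categories whose faces behave somewhat like the flats of a matroid. We attach two numbers to such a category, both defined without reference to general presheaves.
\begin{itemize}
\item $d_l$ is the largest degree of an object with two degeneracies of rank at most $l$ that never remain degeneracies on the same facet.
\item $p_l$ is the largest degree of an object with a \emph{phantom}, that is, a compatible system of degeneracies of rank at most $l$ on some of its proper faces which contains no actual degeneracy.
\end{itemize}
We prove that these are the only obstructions (Theorem~\ref{thm:formula}):
\[
\max(a_l,\,l+1)=\max(d_l,\,p_l,\,l+1).
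\]
A gluing axiom gives $p_l\leq l+2$, so any doubling comes from $d_l$, which is easy to count. In this way we recover the theorems of \cite{KRRZ,HKM} for $l\geq3$, and find $a_l=l+2$ for presheaves on vector spaces when $l\geq2$.

For the second question we consider any locally finite algebraic theory. We prove that the quotients of $l$-skeletal objects are uniformly coskeletal, for every $l$, if and only if there are only finitely many primitive positive formulas in each number of variables (Theorem~\ref{thm:finite}). We then decide finiteness of the Aufhebung for groups, for lattices, and for modules over finite-dimensional algebras over finite fields (Theorem~\ref{thm:algebraic}). For example, the classifying topos of representations of a connected acyclic quiver over a finite field has all $a_l$ finite exactly when the quiver is of type $A$, $D$ or $E$.

Together, the two approaches cover all eighteen canonical cube categories with weakening of Buchholtz and Morehouse \cite{BuMo}, as well as the De Morgan cubes (Theorem~\ref{thm:cubes}).
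\[
\begin{array}{c|c|l}
\text{diagonals}&\text{connections}&a_l\\ \hline
\text{no}&\text{at most one}&2l\quad(l\geq2)\\
\text{no}&\text{both}&\infty\quad(l\geq1)\\
\text{yes}&\text{none}&l+1\quad(l\geq0)\\
\text{yes}&\text{one}&\text{finite, and at least }2^{\lfloor\sqrt{l/2}\rfloor}-1\\
\text{yes}&\text{both}&\infty\quad(l\geq4)
\end{array}
\]
The second row includes the usual cubical sets with connections, and the third includes cartesian cubical sets. We do not determine the exact value in the fourth row, or the values at the small levels excluded above.

\section{Exchange categories}
This section introduces the categories to which our formula applies. It also constructs the two kinds of unfillable cycle that bound the Aufhebung from below.

\subsection{Rank, bases and cycles}
An \emph{EZ-category} \cite[Definition 6.7]{BeMo} is an essentially small category $\C$ with a degree function such that
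\begin{itemize}
\item isomorphisms preserve the degree and all other monomorphisms raise it,
\item every morphism is a split epimorphism followed by a monomorphism, and
\item any two split epimorphisms with the same domain have an absolute pushout.
\end{itemize}
We call split epimorphisms \emph{degeneracies} and subobjects \emph{faces}. A \emph{facet} of $A$ is a face of degree $\deg A-1$. For a presheaf $X$ and $x\in X(A)$, we write $x\varphi$ for the pullback of $x$ along a morphism $\varphi$, and $x|_T$ for its restriction to a face $T$.

We use two standard facts \cite[Proposition 6.9, Corollary 6.10]{BeMo}. First, every $x\in X(A)$ has an \emph{EZ-decomposition} $x=yr$, with $r\colon A\to B$ a degeneracy and $y$ non-degenerate, and this is unique up to isomorphism. We put $\rk x\coloneqq\deg B$. Second, $X$ is $l$-skeletal if and only if all its elements have rank at most $l$.

\begin{definition}[Spanning face and basis]
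A face $T$ of $A$ \emph{spans} $x\in X(A)$ if $\rk x|_T=\rk x$. A \emph{basis} of $x$ is a spanning face of degree $\rk x$. These terms apply to morphisms too, viewed as elements of representable presheaves.
\end{definition}

\begin{lemma}\label{lem:basis}
Let $x=yr$ be an EZ-decomposition of $x\in X(A)$.
\begin{enumerate}
\item We have $\rk(x\varphi)\leq\rk x$, with equality if and only if $r\varphi$ is a degeneracy. In particular, $x$ and $r$ have the same spanning faces, and each of these contains a basis.
\item If $S$ is a basis of $x$, there is a unique retraction $\rho\colon A\to S$ with $x=(x|_S)\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Factor $r\varphi=\mu\varepsilon$ with $\varepsilon$ a degeneracy and $\mu$ monic. Then $\rk(x\varphi)=\rk(y\mu)$, which equals $\rk x$ if $\mu$ is invertible and is smaller otherwise. If $T$ spans $x$, any section of $r|_T$ is a basis. This proves (1).

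For (2), the degeneracy $r|_S$ preserves the degree, so it is invertible and we may take $\rho=(r|_S)^{-1}r$. Any two choices of $\rho$ give EZ-decompositions of $x$, so they differ by an automorphism of $S$. Restricting to $S$ shows that this automorphism is the identity.
\end{proof}

\begin{definition}[Cycle]
A \emph{cycle} in $X$ on $A$ is a family $c_T\in X(T)$, indexed by the proper faces $T$ of $A$, which is compatible with restriction. A \emph{filler} is an $x\in X(A)$ with $x|_T=c_T$ for all such $T$.
\end{definition}

An element of $(\cosk_mX)(A)$ is a compatible family indexed by the faces of degree at most $m$. By induction on the degree, $X$ is therefore $m$-coskeletal if and only if every cycle on every object of degree greater than $m$ has exactly one filler.

\subsection{The axioms}
\begin{definition}[Exchange category]\label{def:exchange}
An \emph{exchange category} is an EZ-category with the following properties.
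\begin{enumerate}[label=(E\arabic*), start=0]
\item There is a terminal object, which has degree $0$ and maps to every object. Every proper face lies in a facet.
\item (Determination) Let $S\subset W$ be faces of $A$ with $\deg W\leq\deg A-2$. Two retractions $A\to S$ that agree on all proper faces containing $W$ are equal.
\item (Exchange) Any two bases of a degeneracy of rank $n$ are joined by a sequence of bases in which consecutive terms lie in a common face of degree $n+1$.
\item (Augmentation) Let $r$ be a degeneracy with domain $A$, and let $H$ be a facet that does not span $r$. Then $r|_H$ has a basis $W$ such that every face $T$ with $W\subset T\subsetneq H$ lies in a facet of $A$ spanning $r$.
\end{enumerate}
It is \emph{quadratic} if it also satisfies the following.
\begin{enumerate}[label=(E\arabic*), start=4]
\item (Gluing) Let $S$ be a face of $A$ with $\deg S\leq\deg A-3$. Every compatible family of retractions $T\to S$, indexed by the proper faces $T\supset S$, extends to a retraction $A\to S$.
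\end{enumerate}
\end{definition}

Examples are given in Subsections~\ref{subs:examples} and~\ref{subs:cartesian}. Until then, $\C$ denotes a fixed exchange category.

\subsection{Two obstructions}
\begin{definition}[Disjoint degeneracies]
Two degeneracies with domain $A$ are \emph{disjoint} if no facet of $A$ spans both. We write $d_l$ for the supremum of the degrees of objects with a disjoint pair of degeneracies, each of rank at most $l$.
\end{definition}

For $n\geq0$, let $Q_n(A)$ consist of a symbol $*$ and the isomorphism classes $[r]$ of degeneracies of rank $n$ with domain $A$. Put $*\varphi=*$, and put $[r]\varphi=[r\varphi]$ if $r\varphi$ is a degeneracy and $[r]\varphi=*$ otherwise. This defines an $n$-skeletal presheaf $Q_n$.

\begin{definition}[Phantom]
A cycle $c$ in $Q_n$ on $A$ \emph{contains} a degeneracy $r\colon A\to B$ of rank $n$ if $c_T=[r|_T]$ for every proper face $T$ spanning $r$. A \emph{phantom of rank $n$} is a cycle in $Q_n$ which is not constantly $*$ and contains no degeneracy. We write $p_l$ for the supremum of the degrees of objects with a phantom of rank at most $l$, taken to be $0$ if there are none.
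\end{definition}

\begin{proposition}[Lower bound]\label{prop:lower}
Suppose that $\deg A>l$ and that $A$ has a phantom or a disjoint pair of degeneracies, of rank at most $l$. Then some $l$-skeletal presheaf has a cycle on $A$ with no filler.
\end{proposition}
\begin{proof}
A cycle in $Q_n$ filled by $*$ is constantly $*$, and one filled by $[r]$ contains $r$. So a phantom has no filler.

Now let $r\colon A\to B$ and $r'\colon A\to B'$ be disjoint. Define an $l$-skeletal presheaf by
\[
X(T)\coloneqq\{*\}\sqcup\{\text{degeneracies }T\to B\}\sqcup\{\text{degeneracies }T\to B'\},
\]
where again a composite that is not a degeneracy is replaced by $*$. For a proper face $T$, let $c_T$ be $r|_T$ in the second summand if $T$ spans $r$, let it be $r'|_T$ in the third summand if $T$ spans $r'$, and let it be $*$ otherwise. By disjointness and (E0), this is a well-defined cycle. Since $\deg A>l$, the bases of $r$ and $r'$ are proper faces, so $c$ takes values in both of these summands. No element of $X(A)$ has restrictions in both.
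\end{proof}

\begin{remark}[Comparison with \cite{KRRZ,HKM}]
The presheaf $X$ above is a wedge of two spheres, as in the cubical example of \cite{KRRZ}. For $\C=\F$, the presheaf $Q_n$ is the symmetric set $\mathrm{Eq}_{=n+1}$ of \cite{HKM}. Spanning facets generalise the notion of \emph{reduction} used in both papers.
\end{remark}

\section{Computing the Aufhebung}\label{sec:formula}
We now show that Proposition~\ref{prop:lower} accounts for every failure of coskeletality in degree at least $l+2$. As in \cite{KRRZ,HKM}, a candidate filler is built from a face of maximal rank. The new step is to show that, if the candidate is wrong somewhere, the faces where it is wrong produce a second degeneracy, disjoint from the first.

\subsection{Preparation: rigidity and local fillers}
\begin{lemma}[Rigidity]\label{lem:rigid}
Let $x,x'\in X(A)$ with $\rk x'\leq\rk x$, and let $W$ be a face spanning $x$ with $\deg W\leq\deg A-2$. If $x$ and $x'$ agree on all proper faces containing $W$, then $x=x'$.
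\end{lemma}
\begin{proof}
Choose a basis $S\subset W$ of $x$. The element $y\coloneqq x|_S=x'|_S$ has rank $\rk x\geq\rk x'$, so $S$ is also a basis of $x'$. Write $x=y\rho$ and $x'=y\rho'$ with retractions $\rho,\rho'\colon A\to S$. By the uniqueness in Lemma~\ref{lem:basis}(2), $\rho$ and $\rho'$ agree on each proper face containing $W$. Hence $\rho=\rho'$ by (E1).
\end{proof}

\begin{lemma}[Local filler]\label{lem:local}
Let $f$ be a cycle in $X$ on $A$, let $n\leq\deg A-2$, and let $\Sigma$ be a non-empty set of proper faces such that, for every $T\in\Sigma$,
\begin{itemize}
\item $\rk f_T=n$,
\item every proper face containing $T$ belongs to $\Sigma$, and
\item every face of $T$ spanning $f_T$ belongs to $\Sigma$.
\end{itemize}
If $A$ has no phantom of rank $n$, then there is $g\in X(A)$ of rank $n$ such that every proper face $T$ spanning $g$ belongs to $\Sigma$ and satisfies $g|_T=f_T$.
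\end{lemma}
\begin{proof}
For $T\in\Sigma$, let $c_T$ be the class of the degeneracy in an EZ-decomposition of $f_T$. For the other proper faces, put $c_T=*$. By the three conditions and Lemma~\ref{lem:basis}, $c$ is a cycle in $Q_n$. It is not constantly $*$, so it contains a degeneracy $r\colon A\to B$.

Thus each proper face $T$ spanning $r$ belongs to $\Sigma$, and $f_T=y_T\,r|_T$ for a non-degenerate $y_T\in X(B)$. This $y_T$ is unique because $r|_T$ has a section. Hence $y_T=y_{T'}$ whenever one of two such faces contains the other. Every spanning face contains a basis, and faces of degree $n+1$ are proper, so (E2) shows that all the $y_T$ equal a single $y$. Take $g\coloneqq yr$.
\end{proof}

\subsection{The formula}
\begin{theorem}[Aufhebung of an exchange category]\label{thm:formula}
Let $\C$ be an exchange category and let $\deg A\geq l+2$. The following are equivalent.
\begin{enumerate}
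\item Every cycle on $A$ in an $l$-skeletal presheaf has exactly one filler.
\item The object $A$ has no phantom and no disjoint pair of degeneracies of rank at most $l$.
\end{enumerate}
Consequently $\max(a_l,l+1)=\max(d_l,p_l,l+1)$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:lower} gives (1)$\implies$(2). Assume (2), and let $f$ be a cycle on $A$ in an $l$-skeletal presheaf. Given two fillers, apply Lemma~\ref{lem:rigid} with $W$ a basis of the one of larger rank. This shows that they are equal, so it remains to construct one.

Let $n\leq l$ be the maximal rank of the $f_T$. The faces with $\rk f_T=n$ satisfy the hypotheses of Lemma~\ref{lem:local}. We obtain an element $g$ of rank $n$ that agrees with $f$ on all proper faces spanning $g$. Fix an EZ-decomposition $g=yr$, and call a proper face $T$ \emph{bad} if $f_T\neq g|_T$. A proper face containing a bad face is bad.

\begin{claim}\label{claim:bad}
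Every bad facet $H$ satisfies $\rk f_H>\rk g|_H$.
\end{claim}
\begin{proof}[Proof of Claim]
The facet $H$ does not span $r$, so we may take $W$ as in (E3). Then
\[
\deg W=\rk r|_H\leq n-1\leq\deg H-2.
\]
Since $r|_H$ factors through $r|_W$, the element $g|_H$ is a pullback of $g|_W$, so $W$ spans $g|_H$. By the choice of $W$, the elements $f_H$ and $g|_H$ agree on all proper faces of $H$ containing $W$. If $\rk f_H\leq\rk g|_H$, Lemma~\ref{lem:rigid} gives $f_H=g|_H$, which is a contradiction.
\end{proof}

Suppose that there is a bad face. Let $j\leq l$ be the maximal rank of $f$ on the bad faces, and let $\Sigma$ be the set of bad faces on which this rank is attained. Then $\Sigma$ is closed under passing to larger proper faces.

Let $T\in\Sigma$, and let $T'\subset T$ span $f_T$. Choose a facet $H\supset T$, so that $H\in\Sigma$. By Claim~\ref{claim:bad},
\[
\rk g|_{T'}\leq\rk g|_H<j=\rk f_{T'}.
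\]
Hence $T'$ is bad, and belongs to $\Sigma$.

Lemma~\ref{lem:local} now yields an element $g'$ of rank $j$ all of whose proper spanning faces are bad. No proper face spanning $g$ is bad. So the degeneracies in the EZ-decompositions of $g$ and $g'$ are disjoint, contrary to (2). Therefore $g$ fills $f$.

Finally, the equivalence shows that, for $m\geq l+1$, we have $a_l\leq m$ if and only if $d_l\leq m$ and $p_l\leq m$.
\end{proof}

\subsection{Phantoms are small}
\begin{proposition}\label{prop:phantom}
In a quadratic exchange category, $p_l\leq l+2$.
\end{proposition}
\begin{proof}
Let $c$ be a cycle in $Q_n$ on $A$ which is not constantly $*$, and suppose $\deg A\geq n+3$. We show that $c$ contains a degeneracy. Passing to a basis, we find a face $S$ of degree $n$ with $c_S\neq*$.

For any face $S$ with these two properties and any proper face $T\supset S$, the class $c_T$ is represented by a unique retraction $T\to S$. These retractions are compatible. By (E4) they extend to a retraction $r^S\colon A\to S$.

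Fix one such $S$ and put $r\coloneqq r^S$. Call a basis $S'$ of $r$ \emph{good} if $c_T=[r|_T]$ for all proper faces $T\supset S'$. Then $S$ is good. Let $S'$ be good, and let $S''$ be a basis lying with $S'$ in a face $W$ of degree $n+1$. Then $c_{S''}=[r|_W]\big|_{S''}\neq*$, so $r^{S''}$ is defined. On each proper face $T\supset W$, both $r^{S''}$ and $(r|_{S''})^{-1}r$ restrict to the retraction onto $S''$ that represents $c_T$. They are equal by (E1), so $S''$ is good.

By (E2), every basis of $r$ is good. Hence $c$ contains $r$.
\end{proof}

\begin{corollary}\label{cor:quadratic}
In a quadratic exchange category, $a_l\leq\max(d_l,l+2)$, and $a_l=d_l$ whenever $d_l\geq l+2$.
\end{corollary}

\subsection{Simplices, vector spaces and cubes}\label{subs:examples}
Axiom (E0) is clear in all of our examples. The simplex category $\Delta$ and the category $\F$ are EZ-categories, with the degree one less than the cardinality \cite{BeMo,HKM}.

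\begin{proposition}[\cite{KRRZ,HKM}]\label{prop:simplices}
The categories $\Delta$ and $\F$ are quadratic exchange categories, and $a_l=2l-1$ for $l\geq3$.
\end{proposition}
\begin{proof}
In (E1), any vertex lies in a proper face containing $W$. In (E4), any two vertices lie in a proper face containing $S$, so the given retractions glue to a function, which is monotone in the case of $\Delta$.

The bases of a function are the transversals of its non-empty fibres. Changing one representative at a time gives (E2). The facet $A\setminus\{v\}$ spans a degeneracy $r$ if and only if $v$ is not alone in its fibre. This gives (E3) for any basis $W$, since $T$ omits a vertex of $H\setminus W$, and such a vertex is not alone in its fibre.

A non-invertible degeneracy of rank at most $l$ has at most $l$ singleton fibres. So an object of degree greater than $l$ with a disjoint pair has at most $2l$ vertices. Conversely, on $2l$ vertices, the degeneracies that collapse the first $l$ and the last $l$ vertices are disjoint. Thus $d_l=2l-1$ for $l\geq2$, and Corollary~\ref{cor:quadratic} applies when $l\geq3$.
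\end{proof}

The exceptional value $a_2=4$ that \cite{HKM} finds for $\F$ is therefore caused by a phantom, since $d_2=3$.

If two degeneracies arise by splitting commuting idempotents $e$ and $e'$, then a splitting of $ee'$ is their absolute pushout. It follows that finite-dimensional vector spaces over a field form an EZ-category, graded by dimension.

\begin{proposition}\label{prop:vect}
Finite-dimensional vector spaces over any field form a quadratic exchange category, and $a_l=l+2$ for $l\geq2$.
\end{proposition}
\begin{proof}
Axioms (E1) and (E4) hold as for simplices, because linearity can be tested on two vectors at a time. The bases of a degeneracy $r$ are the complements of $\ker r$. These are the graphs of the linear maps from one fixed complement to $\ker r$, and adding maps of rank one gives (E2).

A hyperplane spans $r$ if and only if it does not contain $\ker r$. In (E3), take any complement $W$ of $\ker r$ in $H$. Then $T$ does not contain $\ker r$, so it lies in a hyperplane spanning $r$. The dual of $A$ is not a union of two proper subspaces, so two non-invertible degeneracies are never disjoint. Thus $d_l\leq l$ and $a_l\leq l+2$.

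For the lower bound, consider the presheaf of decomposable alternating $l$-forms, including zero. It is $l$-skeletal. In dimension $l+2$, the form
\[
(e_1\wedge e_2+e_3\wedge e_4)\wedge e_5\wedge\dots\wedge e_{l+2}
\]
has trivial kernel, so it is not decomposable. Its restrictions to proper subspaces are decomposable and determine it. They form a cycle with no filler.
\end{proof}

We recall the cube categories of \cite{BuMo}. Their objects are the cubes $\square^k$, of degree $k$. A morphism $\square^k\to\square^n$ is an $n$-tuple of terms in $x_1,\dots,x_k$. Terms are built from $0$, $1$ and a chosen set of operations among the \emph{connections} $\wedge,\vee$ and the \emph{reversal} $\neg$.
\begin{itemize}
\item With \emph{diagonals}, the variables may be used freely.
\item Without diagonals, each variable occurs at most once in the tuple. If there are no \emph{symmetries} either, the variables also occur in order.
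\end{itemize}
A reversal turns each connection into the other, so in its presence there are no connections or two. Terms are identified when they define the same function on $\{0,1\}^k$, with one exception: when diagonals and all three operations are present, we use the laws of Kleene algebras or of De Morgan algebras. (The laws of Boolean algebras would give $\PSh(\F)$ again.)

The cube categories without diagonals are EZ-categories \cite{Cam}. Their faces are obtained by fixing some coordinates at $0$ or $1$.

\begin{proposition}\label{prop:cubes}
A cube category without diagonals and with at most one connection is a quadratic exchange category, and $a_l=2l$ for $l\geq2$.
\end{proposition}
\begin{proof}
We may assume that the connection, if there is one, is $\wedge$. Up to isomorphism, a degeneracy has components $\bigwedge_{j\in J}x_j$, where $J$ ranges over disjoint non-empty \emph{blocks} of coordinates. Without a connection, the blocks are singletons. Without symmetries, each block lies entirely before the next.

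A retraction onto a face $S$ has one block for each coordinate that is free on $S$. It is specified by saying, for each fixed coordinate, which block it joins, if any. Only coordinates fixed at $1$ may join a block, and each constraint involves at most two fixed coordinates. In (E1), any coordinate is free on some proper face containing $W$. In (E4), any two coordinates are free on some proper face containing $S$. Both axioms follow.

A basis of a degeneracy frees one coordinate in each block, fixes the rest of the block at $1$, and fixes the coordinates outside the blocks arbitrarily. Changing one choice at a time gives (E2).

The facet $\{x_i=1\}$ spans $r$ unless $\{i\}$ is a block. Suppose that $H=\{x_j=\epsilon\}$ does not span $r$. Then $j$ lies in a block, and the corresponding component of $r$ is constant on $H$. Let $W\subset H$ free one coordinate from each other block, and fix all remaining coordinates of $H$ at $1$. This is a basis of $r|_H$. A face $T$ with $W\subset T\subsetneq H$ lies in $\{x_i=1\}$ for some $i\neq j$ that is fixed on $W$. Then $\{i\}$ is not a block, which proves (E3).

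If two degeneracies are disjoint, every coordinate is a singleton block of one of them, so $d_l\leq2l$. The projections of $\square^{2l}$ onto its two halves are disjoint. Hence $d_l=2l$, and Corollary~\ref{cor:quadratic} applies.
\end{proof}

\subsection{Cartesian cubes}\label{subs:cartesian}
Diagonals create extra facets, and these remove both obstructions.

\begin{proposition}\label{prop:cartesian}
The cube category with diagonals and no connections, with or without reversal, is an exchange category, and $a_l=l+1$ for all $l\geq0$.
\end{proposition}
\begin{proof}
A term is a constant or a literal, that is, a possibly reversed variable. Every morphism is a coordinate projection followed by a split monomorphism. Two coordinate projections arise from commuting idempotents, so this is an EZ-category. A facet is defined by one equation $x_v=t$, where $t$ is a term not involving $x_v$, and we use the other variables as its coordinates. A general face is defined by several such equations.

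\emph{The axioms.} Two different terms agree on at most one facet, whereas the face $W$ in (E1) lies in at least two facets. This proves (E1).

Let $r$ be the projection onto a set $R$ of coordinates. A basis of $r$ sets each coordinate outside $R$ equal to a term in the variables of $R$. Changing one of these terms at a time gives (E2).

A facet spans $r$ if and only if its equation involves a variable outside $R$. In (E3), let $W\subset H$ be the face on which all variables outside $R$ vanish. The face $T$ satisfies an equation that holds on $W$ but not on $H$. This equation must involve a variable outside $R$, so it defines a spanning facet.

\emph{Disjoint pairs.} Suppose that one projection forgets $x_v$ and another forgets $x_{v'}$. Both are spanned by $\{x_v=x_{v'}\}$ if $v\neq v'$, and by $\{x_v=0\}$ if $v=v'$. Hence $d_l\leq l$.

\emph{Phantoms.} Let $c$ be a cycle in $Q_n$ on $\square^k$ which is not constantly $*$, where $k\geq n+2$. On some facet, $c$ is the class of a projection, and this projection forgets some coordinate $x_u$. Then $c$ is not $*$ on the intersection of that facet with $\{x_u=0\}$. So on the facet $\{x_u=0\}$, it is the class of the projection onto some $n$-element set $R$ of coordinates, with $u\notin R$. Let $r$ be the projection of $\square^k$ onto $R$.

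Let $v,w\notin R$ be distinct, and suppose that $c$ agrees with $[r]$ on $\{x_w=0\}$. We claim that it agrees with $[r]$ on every facet $H=\{x_v=t\}$. Indeed, $x_w$ is one of the coordinates of $H$, and the restriction of $c_H$ to $H\cap\{x_w=0\}$ is the class of the projection onto $R$. So $c_H$ is itself the class of the projection onto $R$.

Taking $w=u$ covers all facets $\{x_v=t\}$ with $v\notin R\cup\{u\}$. There is at least one such $v$, and exchanging the roles of $u$ and $v$ covers the facets $\{x_u=t\}$. Thus $c$ contains $r$. Hence $p_l\leq l+1$, and Theorem~\ref{thm:formula} gives $a_l\leq l+1$.

\emph{Lower bound.} The Boolean functions that depend on at most $l$ variables form an $l$-skeletal presheaf. The restrictions of the parity function on $\square^{l+1}$ form a cycle in it with no filler.
\end{proof}

\subsection{Cubes with both connections}
Some hypothesis beyond the Eilenberg--Zilber property is needed even for finiteness. The functions in the next proof belong to Stetsenko's list of minimal Boolean functions that are not read-once \cite{Ste}.

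\begin{proposition}\label{prop:twoconnections}
For a cube category with both connections and without diagonals, the presheaf represented by $\square^1$ is not $m$-coskeletal for any finite $m$. Hence $a_l=\infty$ for $l\geq1$.
\end{proposition}
\begin{proof}
Take $k\geq\max(m,2)$ and consider the function
\[
f\coloneqq\bigl(x_0\wedge(x_1\vee\dots\vee x_k)\bigr)\vee(x_1\wedge\dots\wedge x_k)\colon\{0,1\}^{k+1}\to\{0,1\}.
\]
Its restrictions to the facets $\{x_0=1\}$, $\{x_0=0\}$, $\{x_i=1\}$ and $\{x_i=0\}$, for $i\geq1$, are
\[
\bigvee_{j\geq1}x_j,\qquad\bigwedge_{j\geq1}x_j,\qquad x_0\vee\bigwedge_{j\neq0,i}x_j,\qquad x_0\wedge\bigvee_{j\neq0,i}x_j.
\]
All of these are morphisms of the cube category. A morphism $\varphi\colon\square^{m'}\to\square^{k+1}$ with $m'\leq m$ has a constant component, so it factors through a facet. Hence the composites $f\varphi$ form an element of the $m$-coskeleton of $\square^1$. Looking at vertices, we see that it can only come from $f$ itself.

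But $f$ is not a morphism. Suppose that it is given by a term with no repeated variable. After eliminating constants and pushing reversals onto the variables, this term has a subterm that is a meet or join of two literals. Fixing one of their variables suitably makes $f$ independent of the other. However, each restriction displayed above depends on all of its variables.
\end{proof}

\begin{remark}[The labelled levels suffice]\label{rmk:levels}
Levels of $\PSh(\C)$ correspond to idempotent two-sided ideals of $\C$ \cite[Theorem 4.4]{KL}. In each example of this section, every morphism is a split epimorphism followed by a split monomorphism, so every ideal is generated by identities. Moreover, each object is a retract of every object of greater or equal degree. So the only levels are the labelled ones and the two extreme ones, and $a_l$ is the Aufhebung.
\end{remark}

\section{Algebraic theories}\label{sec:theories}
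We turn to the second question of the introduction. The sites considered here usually have no Eilenberg--Zilber lemma. Its role is taken over by the existence of small retracts.

\subsection{Closed subfunctors}
\begin{notation}
Fix a one-sorted finitary algebraic theory which is \emph{locally finite}, meaning that the free algebra $F(n)$ on $n$ generators is finite for every $n$. Let $\A$ be either
\begin{itemize}
\item the category of all finite algebras, so that $[\A,\Set]$ is the classifying topos of the theory, or
\item the category of the algebras $F(n)$, so that $[\A,\Set]$ consists of the presheaves on its Lawvere theory.
\end{itemize}
The degree of an algebra is the least size of a generating set. We write $hx$ for the action of a homomorphism $h$ on an element $x$ of a functor, and $U\colon\A\to\Set$ for the underlying set functor.
\end{notation}

Cubical sets with diagonals are examples of the second kind. We record three basic facts.
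\begin{itemize}
\item Up to isomorphism, there are finitely many algebras of degree at most $m$.
\item The $l$-skeletal functors are closed under colimits, and include $\Hom(B,-)$ for $\deg B\leq l$. In particular they include $U^n=\Hom(F(n),-)$ for $n\leq l$.
\item An element of $(\cosk_mX)(A)$ is a compatible family of elements of $X(T)$, indexed by the homomorphisms $A\to T$ with $\deg T\leq m$.
\end{itemize}

\begin{remark}\label{rmk:finitelevels}
Suppose $a_l\leq m<\infty$. The least subtopos containing the level labelled by $l$ and all $l$-skeletal objects lies in the level labelled by $m$. The latter is a presheaf topos on a finite category, so all of its subtopoi are essential \cite[C2.2.21]{Joh}. Hence the Aufhebung exists and lies below $m$.
\end{remark}

\begin{definition}[Closure]
The \emph{$m$-closure} of a subfunctor $S\subset U^n$ consists of the tuples $a\in A^n$ such that $ha\in S(T)$ for all $h\colon A\to T$ with $\deg T\leq m$. We call $S$ \emph{$m$-closed} if it equals its $m$-closure.
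\end{definition}

\begin{lemma}\label{lem:closed}\leavevmode
\begin{enumerate}
\item There are only finitely many $m$-closed subfunctors of $U^n$.
\item The equaliser of two maps from $U^n$ to an $m$-coskeletal functor is $m$-closed.
\item If $n\leq l$ and $a_l\leq m$, the image of a map $Z\to U^n$ with $Z$ $l$-skeletal is $m$-closed.
\end{enumerate}
\end{lemma}
\begin{proof}
An $m$-closed subfunctor is determined by its values on finitely many finite algebras, which gives (1). Statement (2) follows from the description of $\cosk_m$. In (3), the image is the equaliser of the two maps from $U^n$ to the $l$-skeletal functor $U^n\sqcup_ZU^n$.
\end{proof}

\subsection{The finiteness theorem}
A \emph{primitive positive formula} is an existentially quantified finite conjunction of equations.

\begin{theorem}[Finiteness]\label{thm:finite}
The following are equivalent.
\begin{enumerate}
\item For each $l$ there is $m$ such that every quotient of an $l$-skeletal functor is $m$-coskeletal.
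\item For each $n$, the functor $U^n$ has finitely many subfunctors.
\item For each $n$, there are finitely many primitive positive formulas in $n$ free variables, up to equivalence in all algebras of $\A$.
\item For each $n$ there is $c(n)$ such that any $n$ elements of any $A\in\A$ are fixed by an endomorphism of $A$ that factors through an algebra in $\A$ of degree at most $c(n)$.
\end{enumerate}
When these conditions hold, $a_l$ is finite for every $l$.
\end{theorem}
\begin{proof}
For $a\in A^n$, write $\langle a\rangle\subset U^n$ for the subfunctor generated by $a$. It is defined by a primitive positive formula, because $A$ is finitely presented. Every such formula defines a subfunctor, and every subfunctor is a union of subfunctors $\langle a\rangle$. This proves (2)$\iff$(3).

We have $\langle a\rangle=\langle b\rangle$ if and only if there are homomorphisms in both directions that exchange $a$ and $b$. So (4) says that the subfunctors $\langle a\rangle$ of $U^n$ can all be generated in bounded degree, which proves (2)$\iff$(4).

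Assume (1). A subfunctor $S\subset U^n$ is the equaliser of the two maps to $U^n\sqcup_SU^n$, and this is a quotient of the $n$-skeletal functor $U^n\sqcup U^n$. So all such $S$ are $m$-closed for a single $m$, and (2) follows from Lemma~\ref{lem:closed}.

It remains to deduce (1) from (2) and (4). Fix $l$, and choose the following constants.
\begin{itemize}
\item Choose $s$ such that, for $n\leq2l$, subfunctors of $U^n$ that agree in all degrees at most $s$ are equal. Then all these subfunctors are $s$-closed.
\item Choose $N$ greater than the cardinality of every algebra of degree at most $s$.
\item Put $m\coloneqq\max\bigl(s,N,c(N+lN^2)\bigr)$.
\end{itemize}
Let $X$ be a quotient of an $l$-skeletal functor. Each element of $X(A)$ has the form $g\xi$, with $g\colon B\to A$, $\xi\in X(B)$ and $\deg B\leq l$. Put $Y\coloneqq\cosk_sX$.

\begin{claim}
The unit $X\to Y$ is injective.
\end{claim}
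\begin{proof}[Proof of Claim]
Given two such elements $\xi\in X(B)$ and $\xi'\in X(B')$, the pairs $(g,g')$ with $g\xi=g'\xi'$ form a subfunctor of $\Hom(B,-)\times\Hom(B',-)$. Evaluating at generators identifies it with a subfunctor of $U^n$ for some $n\leq2l$, which is $s$-closed. So if $hg\xi=hg'\xi'$ for all $h$ with codomain of degree at most $s$, then $g\xi=g'\xi'$.
\end{proof}

We regard $X$ as a subfunctor of $Y$. Since $Y$ is $m$-coskeletal, $(\cosk_mX)(A)$ is the set of $y\in Y(A)$ such that $hy\in X(T)$ for all $h\colon A\to T$ with $\deg T\leq m$. We show by induction on $|A|$ that each such $y$ lies in $X(A)$. This is clear if $\deg A\leq m$.

Otherwise, choose distinct elements $z_1,\dots,z_N\in A$. If $\A$ consists of the free algebras, choose them among the free generators. For $i<j$, let $q_{ij}\colon A\to A_{ij}$ be the quotient that identifies $z_i$ with $z_j$. The algebra $A_{ij}$ belongs to $\A$ and is smaller than $A$. By induction,
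\[
q_{ij}y=g_{ij}\xi_{ij},\qquad g_{ij}\colon B_{ij}\to A_{ij},\quad\xi_{ij}\in X(B_{ij}),\quad\deg B_{ij}\leq l.
\]
Choose at most $l$ generators of $B_{ij}$, and lift their images under $g_{ij}$ to a tuple $b_{ij}$ in $A$. By (4), some endomorphism $e$ of $A$ fixes all the $z_i$ and all the $b_{ij}$, and factors through an algebra of degree at most $m$. In particular $ey\in X(A)$.

We finish by showing that $ey=y$. As $Y$ is $s$-coskeletal, it is enough to prove $hey=hy$ for $h\colon A\to T$ with $\deg T\leq s$. By the Pigeonhole Principle, $hz_i=hz_j$ for some $i<j$. Since $e$ fixes $z_i$ and $z_j$, we can write $h=h'q_{ij}$ and $he=h''q_{ij}$. Since $e$ fixes $b_{ij}$, the homomorphisms $h'g_{ij}$ and $h''g_{ij}$ agree on generators. Therefore
\[
hy=h'g_{ij}\xi_{ij}=h''g_{ij}\xi_{ij}=hey.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:indecomposable}
If a locally finite theory has only finitely many directly indecomposable finite algebras, then all $a_l$ are finite in its classifying topos.
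\end{corollary}
\begin{proof}
A tuple in a product satisfies a primitive positive formula if and only if each of its components does. So condition (3) holds.
\end{proof}

This applies to Boolean algebras, to abelian groups of a fixed finite exponent, and to modules over a finite ring of finite representation type.

\begin{remark}
Condition (1) concerns quotients of $l$-skeletal objects. Over an EZ-category these are again $l$-skeletal, but in general they need not be. We do not claim that finiteness of all $a_l$ alone implies (2) for every theory. Theorem~\ref{thm:algebraic} shows that it does for the classifying topoi listed there.
\end{remark}

\subsection{Semilattices}
Cubical sets with diagonals and the single connection $\wedge$ are the presheaves on the Lawvere theory of meet-semilattices with $0$ and $1$. An element of $F(k)$ is either $0$ or the meet of a set of generators.

\begin{proposition}\label{prop:semilattice}
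For cubical sets with diagonals and one connection, every $a_l$ is finite, and $a_{2n^2}\geq2^n-1$ for $n\geq1$.
\end{proposition}
\begin{proof}
Given $n$ elements of $F(k)$, call two generators equivalent if they occur in the same non-zero elements among these. The endomorphism sending each generator to the meet of its class fixes the given elements. It factors through the free algebra on the set of classes. So Theorem~\ref{thm:finite}(4) holds with $c(n)=2^n$.

For the lower bound, let $Z$ be a disjoint union of $n$ pairs, and let $\mathcal T$ be the set of its $2^n$ transversals. For a family $\mathcal S$ of subsets of $Z$, let $F(\mathcal S)$ be free on generators $x_s$ for $s\in\mathcal S$. Define $w^{\mathcal S}\in F(\mathcal S)^Z$ by $w^{\mathcal S}_z\coloneqq\bigwedge_{s\ni z}x_s$. For $t\in\mathcal T$, put
\[
\mathcal S_t\coloneqq\bigl\{\{z,z'\}\mid z\in Z\setminus t,\ z'\in Z\bigr\},\qquad S\coloneqq\bigcup_{t\in\mathcal T}\langle w^{\mathcal S_t}\rangle\subset U^Z.
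\]
Since $|\mathcal S_t|\leq2n^2$, the subfunctor $S$ is the image of a $2n^2$-skeletal functor. By Lemma~\ref{lem:closed}(3), it suffices to show that $w^{\mathcal T}$ lies in the $(2^n-2)$-closure of $S$ but not in $S$.

Suppose that a homomorphism sends $w^{\mathcal S_t}$ to $w^{\mathcal T}$. It sends no generator to $0$. The components of $w^{\mathcal T}$ in which $x_t$ occurs are those indexed by $t$, so $t$ is a union of members of $\mathcal S_t$. This is impossible, since no member of $\mathcal S_t$ is contained in $t$.

Now let $h\colon F(\mathcal T)\to F(m)$ with $m\leq2^n-2$. Replacing $0$ by a new generator, we factor $h$ through some $h_1\colon F(\mathcal T)\to F(m+1)$ that sends no generator to $0$. For each generator $y$ of $F(m+1)$, the set
\[
u_y\coloneqq\{z\in Z\mid y\text{ occurs in }h_1w^{\mathcal T}_z\}
\]
is a union of transversals. Choose $t\in\mathcal T$ different from all the $u_y$. Each non-empty $u_y$ then has an element outside $t$, so each $u_y$ is a union of members of $\mathcal S_t$. Hence $x_s\mapsto\bigwedge\{y\mid s\subset u_y\}$ sends $w^{\mathcal S_t}$ to $h_1w^{\mathcal T}$. It follows that $hw^{\mathcal T}\in S$.
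\end{proof}

\subsection{Lattices and groups}
The next proof uses long zigzags in a poset. Crowns are used in a similar spirit by Cavallo and Sattler \cite{CS} to study sieves on Dedekind cubes.

\begin{proposition}\label{prop:lattice}
We have $a_4=\infty$ when $\A$ consists of
\begin{itemize}
\item the finitely generated free bounded distributive lattices, Kleene algebras or De Morgan algebras, or
\item the finite members of a non-trivial locally finite variety of lattices.
\end{itemize}
\end{proposition}
\begin{proof}
Let $S\subset U^4$ consist of the tuples $(a,b,u,v)$ for which there are $x\geq a$ and $y\geq b$ with $x\wedge y=u$ and $x\vee y=v$. This is the image of the map
\[
U^4\to U^4,\qquad(a,b,x,y)\mapsto\bigl(a,\ b,\ (a\vee x)\wedge(b\vee y),\ a\vee x\vee b\vee y\bigr).
\]
By Lemma~\ref{lem:closed}(3), it suffices to show that $S$ is not $m$-closed for any $m$. Choose $k$ such that $k-2$ exceeds the cardinality of every algebra of degree at most $m$. Let $A$ be the free algebra on $x_1,\dots,x_k$ in the first case, and the free bounded distributive lattice on these generators in the second. In both cases $A\in\A$.

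By Birkhoff's representation theorem, $A$ is the lattice of up-sets of its poset of prime filters. The literals generate $A$ as a bounded lattice, so one prime filter is contained in another if and only if the same is true of their sets of literals. For each $J\subset\{1,\dots,k\}$ there is a prime filter $P_J$ whose literals are exactly the $x_j$ with $j\in J$. To obtain it, map $A$ to the chain $0<\frac12<1$ by sending these $x_j$ to $1$ and the other generators to $\frac12$, and take the preimage of $1$. The zigzag
\[
\Phi\colon\quad P_{\{1\}}<P_{\{1,2\}}>P_{\{2\}}<\dots<P_{\{k-1,k\}}>P_{\{k\}}
\]
is thus an order-convex subset of the poset. Let $v$ be the up-set it generates, and define up-sets
\[
u\coloneqq v\setminus\Phi,\qquad a\coloneqq u\cup\{P_{\{1,2\}}\},\qquad b\coloneqq u\cup\{P_{\{k-1,k\}}\}.
\]
Then $(a,b,u,v)\notin S$, because $x$ and $y$ would split the connected poset $\Phi$ into two disjoint non-empty up-sets.

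For $1<i<k$, put $v_i\coloneqq v\setminus\{P_{\{i\}}\}$. Then $(a,b,u,v_i)\in S$, as we see by adjoining to $u$ the parts of $\Phi$ on either side of $P_{\{i\}}$. If $h\colon A\to T$ and $\deg T\leq m$, then $hv_i=hv_j$ for some $i\neq j$. Hence $hv=h(v_i\vee v_j)=hv_i$. So $(a,b,u,v)$ lies in the $m$-closure of $S$.
\end{proof}

\begin{proposition}\label{prop:group}
In the classifying topos of a non-abelian locally finite variety of groups, $a_2=\infty$.
\end{proposition}
\begin{proof}
Conjugacy is the image of the map $U^2\to U^2$ given by $(a,x)\mapsto(a,a^x)$. We show that it is not $m$-closed for any $m$.

Let $G$ be a non-abelian group of least order in the variety. Its proper subgroups are abelian, so it is solvable \cite{MM}, and $G'$ is abelian. Let $M$ be a maximal abelian subgroup containing $G'$. It is not central, so $w^g\neq w$ for some $w\in M$ and $g\in G$. Let $k$ exceed the order of every group of degree at most $m$ in the variety. Since $G/M$ is abelian,
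\[
A\coloneqq\{(g_0,\dots,g_k)\in G^{k+1}\mid g_0\in g_1\cdots g_kM\}
\]
is a subgroup of $G^{k+1}$. The elements $a\coloneqq(w,w,\dots,w)$ and $b\coloneqq(w^g,w,\dots,w)$ are not conjugate in $A$: if $g_1,\dots,g_k$ centralise $w$, then so does $g_0$.

Let $h\colon A\to T$ with $\deg T\leq m$. Write $w_i\in A$ for the element with $w$ in position $i$ and $1$ elsewhere. Then $hw_i=hw_j$ for some $1\leq i<j\leq k$. Let $x\in A$ have $g$ in positions $0$ and $i$, and $1$ elsewhere. It commutes with $w_j$, so $hx$ commutes with $hw_i$. Therefore $h(a^x)=hb$.
\end{proof}

\subsection{Modules}
Let $\Lambda$ be a finite-dimensional algebra over a finite field $K$, and let $\A$ be the category of finite $\Lambda$-modules. The algebra has \emph{finite representation type} if $\A$ has finitely many indecomposable objects up to isomorphism. The link between this property and finiteness conditions on primitive positive formulas is classical in the model theory of modules \cite{Pre}. Our task is to realise infinitely many of these formulas at a single level.

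We use three published results.
\begin{itemize}
\item If $\Lambda$ has infinite representation type, so does $\overline\Lambda\coloneqq\Lambda\otimes_K\overline K$ \cite{JL}.
\item Over an algebraically closed field, a finite-dimensional algebra of infinite representation type has infinitely many non-isomorphic modules of some fixed dimension. This is part of the second Brauer--Thrall theorem \cite{Bau,Bon}.
\item An irreducible variety on which an algebraic group acts without a dense orbit has a non-constant invariant rational function \cite{Ros}.
\end{itemize}
The following lemma is a standard kind of consequence of these results.

\begin{lemma}[One-parameter family]\label{lem:family}
Suppose that $\Lambda$ has infinite representation type. There is a $\Lambda[t]$-module $N$, free of finite rank over $K[t]$, such that infinitely many non-isomorphic indecomposable $\Lambda$-modules occur as summands of the modules $N/pN$, for monic irreducible $p\in K[t]$.
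\end{lemma}
\begin{proof}
For some $n$, the variety of $\overline\Lambda$-module structures on $\overline K^n$ has infinitely many $\mathrm{GL}_n$-orbits. Take a minimal closed invariant subset with infinitely many orbits. It is irreducible. It has no dense orbit, since such an orbit would be open and could be removed. So it has a non-constant invariant rational function. An irreducible curve through two points at which this function takes different values meets infinitely many orbits.

Normalise this affine curve, and choose a finite separable map $t$ from it to the affine line. All these data are defined over a finite extension of $K$. We obtain a domain $R$, finite and generically \'etale over $K[t]$, and a $\Lambda\otimes_KR$-module $N$ which is free of rank $n$ over $R$. The fibres of $N$ at the $K$-algebra maps $R\to\overline K$ fall into infinitely many isomorphism classes. As a $K[t]$-module, $N$ is finitely generated and torsion-free, hence free.

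For all but finitely many $p$, the ring $R/pR$ is reduced, and $(N/pN)\otimes_K\overline K$ is the direct sum of the fibres lying over $p$. Suppose that only finitely many indecomposables occur in the modules $N/pN$. By the Krull--Schmidt theorem, these fibres are then sums of modules from a finite list. They all have dimension $n$, so they fall into finitely many classes. This is a contradiction.
\end{proof}

The last step of the next proof straightens a path by linear algebra. Similar arguments with a Mal'cev operation are familiar from constraint satisfaction.

\begin{lemma}[Bounded width]\label{lem:width}
Let $N$ be a $\Lambda[t]$-module that is free of finite rank over $K[t]$. There is $l$ such that, for every non-constant monic $p\in K[t]$ and every $z\in N/pN$, the subfunctor $\langle z\rangle\subset U$ is the equaliser of two maps from $U$ to an $l$-skeletal functor.
\end{lemma}
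\begin{proof}
Let $e$ be a $K[t]$-basis of $N$, written as a column of length $d$. There are $c\geq0$ and $d\times d$ matrices $A_{\lambda,j}$ over $K$ such that $\lambda e=\sum_{j=0}^cA_{\lambda,j}t^je$ for all $\lambda\in\Lambda$. Write $p=\sum_{i=0}^s\pi_it^i$ and $z=\sum_{i<s}z_it^ie$, where $s=\deg p$ and the $z_i$ are rows over $K$.

An element $\mu$ of a module $M$ belongs to $\langle z\rangle(M)$ if and only if there are $u_0,\dots,u_{s+c-1}\in M^d$ with
\[
\lambda u_i=\sum_{j=0}^cA_{\lambda,j}u_{i+j}\quad(\lambda\in\Lambda,\ i<s),\qquad
\sum_{i=0}^s\pi_iu_{i+j}=0\quad(j<c),\qquad
\sum_{i<s}z_iu_i=\mu.
\]
Indeed, $u_0,\dots,u_{s-1}$ define a $K$-linear map $N/pN\to M$ with $t^ie\mapsto u_i$. The second group of equations says that the remaining $u_i$ are also its values on $t^ie$. The first group then says that it is $\Lambda$-linear, and the last equation that it sends $z$ to $\mu$.

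This system can be checked by reading the $u_i$ in order, while storing the last $c+1$ of them and the partial sums of the equations in the second and third groups. Such a state consists of $w\coloneqq(2c+1)d+1$ elements of $M$, and $w$ does not depend on $p$ or $z$. We start from the zero state, and add a final step that checks the sums and resets the state to zero. We obtain systems $E_1,\dots,E_q$ of homogeneous linear equations in $2w+1$ variables such that
\[
\mu\in\langle z\rangle(M)\iff\exists\,v_0,\dots,v_q\in M^w\ \Bigl(v_0=v_q=0\ \text{ and }\ E_i(\mu,v_{i-1},v_i)\text{ for all }i\Bigr).
\]

Form the graph with vertices $(i,\mu,v)$, for $0\leq i\leq q$, $\mu\in M$ and $v\in M^w$, and with an edge from $(i-1,\mu,v)$ to $(i,\mu,v')$ whenever $E_i(\mu,v,v')$ holds. Let $X(M)$ be its set of connected components. The functor $X$ is a colimit of functors represented by modules of degree at most $l\coloneqq2w+1$, so it is $l$-skeletal. Consider the two maps $U\to X$ that send $\mu$ to the components of $(0,\mu,0)$ and $(q,\mu,0)$. They agree on $\langle z\rangle$.

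Conversely, suppose that a path joins these two vertices, possibly traversing some edges backwards. For each $i$, add up the triples $(\mu,v,v')$ of the edges between layers $i-1$ and $i$ along the path, with sign $+$ for a forward step and $-$ for a backward step. The signs add up to $1$, so the result is a solution $(\mu,v'_{i-1},v''_i)$ of $E_i$. Each arrival at a vertex is followed by a departure from it, except at the two ends of the path, where the state is $0$. Hence $v''_i=v'_i$ for $0<i<q$, and $v'_0=v''_q=0$. Thus $\mu\in\langle z\rangle(M)$.
\end{proof}

\begin{proposition}\label{prop:module}
If $\Lambda$ has infinite representation type, then $a_l=\infty$ for some $l$.
\end{proposition}
\begin{proof}
Take $N$ from Lemma~\ref{lem:family} and $l$ from Lemma~\ref{lem:width}. For each indecomposable summand $Z$ of a module $N/pN$, choose a non-zero $z\in Z$. The subfunctor $\langle z\rangle$ is the same whether $z$ is regarded as an element of $Z$ or of $N/pN$.

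If $\langle z\rangle=\langle z'\rangle$, there are homomorphisms between $Z$ and $Z'$ that exchange $z$ and $z'$. Their composites are not nilpotent, so they are invertible by Fitting's lemma, and $Z\cong Z'$. We have therefore found infinitely many subfunctors $\langle z\rangle$ of $U$. If $a_l\leq m<\infty$, they are all $m$-closed by Lemmas~\ref{lem:width} and~\ref{lem:closed}(2). This contradicts Lemma~\ref{lem:closed}(1).
\end{proof}

\subsection{Conclusion}
Since $a_l$ is non-decreasing in $l$, our computations combine into the following two theorems.

\begin{theorem}[Cubical topoi]\label{thm:cubes}
For each canonical cube category with weakening of \cite{BuMo}, and for the De Morgan cube category, we have
\[
\begin{cases}
a_l=2l&(\text{no diagonals, at most one connection, }l\geq2)\\
a_l=\infty&(\text{no diagonals, both connections, }l\geq1)\\
a_l=l+1&(\text{diagonals, no connections, }l\geq0)\\
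2^{\lfloor\sqrt{l/2}\rfloor}-1\leq a_l<\infty&(\text{diagonals, one connection, }l\geq0)\\
a_l=\infty&(\text{diagonals, both connections, }l\geq4).
\end{cases}
\]
\end{theorem}
\begin{proof}
The five cases are Propositions~\ref{prop:cubes}, \ref{prop:twoconnections}, \ref{prop:cartesian}, \ref{prop:semilattice} and \ref{prop:lattice}, in this order.
\end{proof}

\begin{theorem}[Classifying topoi]\label{thm:algebraic}
The numbers $a_l$ are all finite in the classifying topos of
\begin{enumerate}
\item modules over a finite-dimensional algebra over a finite field if and only if the algebra has finite representation type,
\item a locally finite variety of groups if and only if the variety is abelian, and
\item a locally finite variety of lattices if and only if the variety is trivial.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary~\ref{cor:indecomposable} shows that each condition is sufficient. Propositions~\ref{prop:module}, \ref{prop:group} and \ref{prop:lattice} show that they are necessary.
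\end{proof}

The statement about quivers in the introduction follows from (1) and Gabriel's theorem \cite{Gab}, by which the path algebra of a connected acyclic quiver has finite representation type exactly in types $A$, $D$ and $E$.

\end{document}
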